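\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[margin=3cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\newtheorem*{notn*}{Notation}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cK}{\mathcal{K}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\rk}{rk}

\title{Invariant factor assignment by output feedback for a generic linear system}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{93B55, 14H60 (Primary), 14N35, 15A29 (Secondary)}

\begin{document}

\begin{abstract}
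We determine which closed-loop invariant factors can be assigned to a generic complex linear system by an output feedback compensator of prescribed order. A correspondence with an interpolation problem on the projective line shows that assignability is equivalent to the existence of a semistable parabolic bundle, and hence to the solvability of one equation in a unitary group. When no eigenvalue has more Jordan blocks than half the number of inputs or half the number of outputs, the criterion reduces to a single inequality. Over the real numbers, we extend the pole placement theorems of Wang and of Rosenthal and Wang from characteristic polynomials to invariant factors.
\end{abstract}

\maketitle

\section{Introduction}

For a controllable linear system, the similarity classes that can be obtained by state feedback are described by a majorization between the degrees of the invariant factors and the controllability indices. This theorem of Rosenbrock \cite{Ros} governs the whole Jordan form of the closed loop, and not only its eigenvalues.

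When only an output is measured, one is given a \emph{plant} and looks for a \emph{compensator},
\[
\dot\xi=A\xi+Bu,\quad y=C\xi
\qquad\text{and}\qquad
\dot\eta=F\eta+Gy,\quad u=H\eta+Jy .
\]
Here $u,y,\xi,\eta$ have dimensions $m,p,n\geq1$ and $q\geq0$ respectively. Compensators are always taken to be minimal (controllable and observable), so that $q$ is their McMillan degree. The case $q=0$ is static output feedback. The closed-loop matrix is
\[
A_{\rm cl}=\begin{pmatrix}A+BJC&BH\\ GC&F\end{pmatrix}.
\]
Prescribing the invariant factors of $A_{\rm cl}$ is the \emph{general problem of pole assignment} of Rosenbrock and Hayton \cite{RH}. The purpose of this article is to solve it for a generic complex plant, for all $m,p,n,q$ and all Jordan forms, and to give a sufficient condition for a generic real plant. We first recall the earlier approaches, several of which enter the proofs.

\subsection{Background}
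Rosenbrock and Hayton \cite{RH}, and later Zagalak and Ku\v{c}era \cite{ZK}, gave sufficient conditions for assigning invariant factors. These come from a linear polynomial matrix equation, and the order of the compensator is dictated by the observability or controllability index of the plant.

For a prescribed order, the theory has concentrated on the characteristic polynomial. Martin and Hermann \cite{MH} viewed a system as a vector bundle on $\PP^1$. Brockett and Byrnes \cite{BB} then proved by Schubert calculus that every characteristic polynomial can be assigned to a generic complex plant by static feedback if and only if $n\leq mp$. Rosenthal \cite{Rt} obtained the condition $n+q\leq mp+q(m+p)$ for arbitrary $q$, and Ravi, Rosenthal and Wang \cite{RRW} counted the solutions.

Over $\mathbb R$, Wang \cite{Wa} showed that $n<mp$ suffices for $q=0$, and Rosenthal and Wang \cite{RW} extended this to dynamic compensators. Eremenko and Gabrielov \cite{EG} showed that $n=mp$ does not always suffice. None of these results prescribes the Jordan blocks at a repeated eigenvalue. To our knowledge, no necessary and sufficient condition for doing so was known for a generic plant, even for $q=0$.

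\subsection{Results}
The \emph{Weyr numbers} $d_1,\dots,d_s$ of a square matrix $T$ are the nonzero integers among
\[
\dim\ker(T-x)^j-\dim\ker(T-x)^{j-1},\qquad x\in\C,\ j\geq1,
\]
listed with repetitions. Each counts the Jordan blocks of size at least $j$ at $x$.

\begin{defn}
A complex matrix $T$ of size $n+q$ is \emph{generically assignable} if every plant $(A,B,C)$ in some nonempty Zariski open set admits a compensator of order $q$ with $A_{\rm cl}$ similar to $T$.
\end{defn}

The open set may depend on $T$. Throughout the article we put
\[
\delta:=mp+q(m+p)-\sum_{i=1}^s d_i^2 ,
\]
and when $\delta\geq0$ we extend the list of Weyr numbers by $d_{s+1}=\dots=d_{s+\delta}=1$.

\begin{thm}[Theorem \ref{main}]\label{introA}
The matrix $T$ is generically assignable if and only if $\delta\geq0$, all $d_i\leq\min(m,p)$, and there are orthogonal projections $\Pi_i$ of $\C^p$ with $\rk\Pi_i=d_i$ such that
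\begin{equation}\label{unitary}
\prod_{i=1}^{s+\delta}\exp\Big(2\pi\sqrt{-1}\,\frac{d_i}{m}\,\Pi_i\Big)=\exp\Big(2\pi\sqrt{-1}\,\frac qm\Big)I .
\end{equation}
\end{thm}

In particular, the answer depends only on the list of Weyr numbers, and not on how they are distributed among the eigenvalues. Equation \eqref{unitary} cannot be omitted (Example \ref{example}), but it is solvable in a wide range.

\begin{cor}[Corollary \ref{small}]\label{introB}
Suppose that $T$ has at most $\frac12\min(m,p)$ Jordan blocks at each eigenvalue. Then $T$ is generically assignable if and only if $\sum_{i=1}^s d_i^2\leq mp+q(m+p)$.
\end{cor}

Over the real numbers we obtain a statement which is uniform in $T$.

\begin{thm}[Theorem \ref{real}]\label{introC}
Let $1\leq\ell\leq\min(m,p-1)$, put $a_0:=q+(p-\ell)(\lfloor q/m\rfloor+1)$, and suppose that
\begin{equation}\label{realbound}
n\leq a_0+(m-\ell)(\lfloor a_0/\ell\rfloor+1).
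\end{equation}
Then, for every real plant outside a proper algebraic subset, every real similarity class with at most $\ell$ nonconstant invariant factors is assigned by a real compensator of order $q$.
\end{thm}

For $\ell=1$ this is the bound of \cite{Wa,RW}. If $m$ divides $q$, then \eqref{realbound} holds as soon as $\ell(n+q)+\ell m\leq mp+q(m+p)$, whereas Theorem \ref{introA} shows that $\ell(n+q)-\ell^2/4\leq mp+q(m+p)$ is necessary. We do not obtain an exact criterion over $\mathbb R$, and we do not treat special plants.

The proof of Theorem \ref{introA} uses Belkale's quantum Horn theorem \cite{Be2} and the theorem of Mehta and Seshadri \cite{MS}. Two difficulties prevent a direct application of Schubert calculus. The fibres of a plant of order $n$ at the prescribed eigenvalues need not be in general position, and a Jordan block is a condition on jets. We remove the first by a tangent space argument in the spirit of \cite{Be1}. We remove the second by letting eigenvalues collide, with a dimension count on the Quot scheme similar to that of Bertram \cite{Ber}. Theorem \ref{introC} extends to higher corank the linearization around a dependent compensator used in \cite{Wa,LK,RW}.

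\subsection{Applications}
A discrete-time closed loop comes to rest in $\nu$ steps when $A_{\rm cl}^\nu=0$. This is a condition on the Jordan form which the characteristic polynomial does not detect. Divide $n+q$ into $\nu$ parts differing by at most one, and assume that they are at most $\frac12\min(m,p)$. By Corollary \ref{introB}, a generic complex plant can be brought to rest in $\nu$ steps exactly when the squares of the parts add up to at most $mp+q(m+p)$. Theorem \ref{introC} gives real compensators with $\nu=\lceil(n+q)/\ell\rceil$. For example, a generic real plant with $m=p=6$ and $n=16$ admits a static feedback with $A_{\rm cl}^8=0$, and the exponent $7$ is impossible even over $\C$.

\begin{notn*}
We put $N:=m+p$. All sheaves are on $\PP^1$, with affine coordinate $z$, and we distinguish the two systems as follows:
\begin{center}
\begin{tabular}{lll}
&Plant&Compensator\\ \hline
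Subbundle of $\cO^N$:&$P$&$K$\\
Rank and degree:&$(m,-n)$&$(p,-q)$\\
Quotient bundle:&$R$&$Q$\\
Variety of all such subbundles:&$\cP$&$\cK_q$\\ \hline
\end{tabular}
\end{center}
\end{notn*}

\section{Linear Systems and Vector Bundles}

In this section, we translate the problem into the language of vector bundles and collect the elementary facts about deformations that we need.

\subsection{Correspondence}\label{dictionary}
The varieties $\cP$ and $\cK_q$ are smooth and irreducible, with tangent spaces $\Hom(P,R)$ and $\Hom(K,Q)$, and $\dim\cK_q=mp+qN$. By \cite{MH}, taking graphs in $\cO^m\oplus\cO^p$ identifies the transfer matrices of minimal plants with the $P\in\cP$ whose fibre at $\infty$ is $\C^m\oplus0$. It identifies those of compensators with the $K\in\cK_q$ whose fibre at $\infty$ is transverse to $\C^m\oplus 0$. Real systems correspond to real subbundles. We regard a square matrix as a $\C[z]$-module, and thus as a torsion sheaf supported away from $\infty$.

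\begin{lem}\label{module}
The torsion sheaf of $A_{\rm cl}$ is $\cO^N/(P+K)$.
\end{lem}

\begin{proof}
We work over $\C[z]$. By minimality, the map $(\xi,u,y)\mapsto((z-A)\xi-Bu,\,y-C\xi)$ is onto, and its kernel projects isomorphically to $P$. Hence $R$ is the cokernel of its restriction to the variable $\xi$, and similarly for $Q$. Therefore $\cO^N/(P+K)\cong{\rm coker}(\cO^N\to R\oplus Q)$ is the cokernel of the four system equations in $(\xi,\eta,u,y)$. Eliminating $u$ and $y$ leaves $z-A_{\rm cl}$.
\end{proof}

Let $M$ be the torsion sheaf of $T$ and put
\[
\Sigma_M:=\{(P,K)\in\cP\times\cK_q \mid \cO^N/(P+K)\cong M\}.
\]
For such a pair, transversality at $\infty$ is automatic. The group ${\rm GL}_N(\C)$ preserves $\Sigma_M$ and is transitive on the possible fibres of $P$ at $\infty$. Consequently, \emph{$T$ is generically assignable if and only if $\Sigma_M\to\cP$ is dominant}. Note also that $\cO^N/(P+K)$ has length $n+q$ whenever it is torsion. Membership in $\Sigma_M$ can therefore be checked on the stalks at the support of $M$.

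\subsection{Balanced Bundles}
A bundle $E$ is \emph{balanced} if the degrees of its line summands differ by at most one, or equivalently if $\Ext^1(E,E)=0$. This is an open condition, and every bundle deforms to a balanced one. So a smooth irreducible family whose Kodaira--Spencer map is onto at some point has a balanced general member.

\begin{lem}\label{balanced}
Let $E$ be a balanced bundle.
\begin{enumerate}[(i)]
\item Let $M$ be a torsion sheaf whose stalks are generated by $\rk E$ elements. Then a general map $E\to M$ is onto with balanced kernel, and a general extension of $M$ by $E$ is a balanced bundle.
\item If a bundle $V$ embeds in $E$ as a subbundle, then a general map $V\to E$ has balanced cokernel.
\end{enumerate}
\end{lem}

\begin{proof}
(i) At a surjection with kernel $E'$, the Kodaira--Spencer map is the composite
\[
\Hom(E,M)\to\Ext^1(E,E')\to\Ext^1(E',E').
\]
The first arrow is onto because $\Ext^1(E,E)=0$, and the second because $\Ext^2$ vanishes. The statement on extensions is dual.

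(ii) Let $V$ be a line subbundle with quotient $E''$. The Kodaira--Spencer map is
\[
\Hom(V,E)\to\Hom(V,E'')\to\Ext^1(E'',E''),
\]
and it is onto because $\Ext^1(V,V)=\Ext^1(E,E'')=0$. In general, write $V=V_1\oplus L$ with $L$ a line summand of lowest degree. Since $\Ext^1(L,V_1)=0$, a general map $L\to E$ induces a general map $L\to E/V_1$, and we conclude by induction.
\end{proof}

\subsection{Smith Forms}
Fix a point, say $z=0$, and an integer $k\geq1$. Left and right multiplication by invertible matrices acts on the square matrices of a given size over $\C[z]/(z^k)$.

\begin{lem}\label{smith}
The orbits are classified by their cokernels. An orbit whose cokernel has Weyr numbers $e_1\geq\dots\geq e_k\geq0$ has codimension $\sum e_j^2$.

Let $\psi:V\to V'$ be a germ of a square matrix whose cokernel $M$ has length less than $k$. Then the orbit of its $k$-jet consists of the jets of the matrices with cokernel $M$. Its normal space is $\Ext^1(M,M)$, and the normal component of $\dot\psi$ is the push-out of the class of $0\to V\to V'\to M\to0$ along $V\xrightarrow{\dot\psi}V'\to M$.
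\end{lem}

\begin{proof}
Each orbit contains a matrix $\psi={\rm diag}(z^{\lambda_a})$ with $0\leq\lambda_a\leq k$. Its tangent space there consists of the matrices $X\psi+\psi Y$. So the normal space is $\bigoplus_{a,b}\C[z]/(z^{\min(\lambda_a,\lambda_b)})$, which has dimension $\sum e_j^2$. If all $\lambda_a<k$, this is $\Ext^1(M,M)$ computed from the resolution $\psi$.
\end{proof}

\section{Interpolation Data}

In this section, we replace assignability by a linear condition in which the plant no longer appears.

\subsection{The Interpolation Property}
Let $M$ be a torsion sheaf of arbitrary length.

\begin{defn}
An \emph{interpolation datum} for $M$ consists of
\begin{itemize}
\item a bundle $K$ of rank $p$ and degree $-q$, and a bundle $Q$ of rank $m$ and degree $q$;
\item a surjection $\varpi:Q\to M$;
\item a class $\epsilon\in\Ext^1(M,K)$ whose middle term $R$ is locally free.
\end{itemize}
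Let $\cH$ be the kernel of the map of sheaves
\[
\mathcal Hom(K,Q)\to\mathcal Ext^1(M,M),\qquad\varphi\mapsto\varpi\circ\varphi\circ\epsilon .
\]
We say that $M$ has the \emph{interpolation property} if $H^1(\cH)=0$ for some datum.
\end{defn}

This map of sheaves is onto, because $\varpi$ is onto and $R$ is locally free. So $H^1(\cH)=0$ means that $\Ext^1(K,Q)=0$ and that $\Hom(K,Q)\to\Ext^1(M,M)$ is onto, which is an open condition. The existence of a datum forces the Weyr numbers of $M$ to be at most $\min(m,p)$. Replacing $(K,Q)$ by $(Q^*,K^*)$ shows that the interpolation property is symmetric in $m$ and $p$.

\subsection{Correspondence}
A point of $\Sigma_M$ gives a datum through the exact sequences $0\to P\to Q\to M\to0$ and $0\to K\to R\to M\to0$. Apply Lemma \ref{smith} to $P\oplus K\to\cO^N$ at each point of the support of $M$. The normal component of a tangent vector $\varphi\in\Hom(K,Q)$ is then $\varpi\circ\varphi\circ\epsilon$.

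\begin{prop}\label{interp}
A matrix $T$ of size $n+q$ is generically assignable if and only if its torsion sheaf $M$ has the interpolation property.
\end{prop}

\begin{proof}
Suppose that $\Sigma_M\to\cP$ is dominant, and choose a point $(P,K)$ where its differential is onto. The normal component map
\begin{equation}\label{normal}
\Hom(P,R)\oplus\Hom(K,Q)\to\Ext^1(M,M)
\end{equation}
is onto. Indeed, on $\Hom(P\oplus K,\cO^N)$ it is the composite
\[
\Hom(P\oplus K,\cO^N)\to\Ext^1(M,\cO^N)\to\Ext^1(M,M),
\]
and both arrows are onto since $\Ext^1(\cO^N,\cO^N)$ and $\Ext^2$ vanish. The tangent space of $\Sigma_M$ lies in the kernel of \eqref{normal} and projects onto the first summand. Hence $\Hom(K,Q)$ alone maps onto $\Ext^1(M,M)$. Also $\Ext^1(K,Q)=0$, as it is a quotient of $\Ext^1(\cO^N,\cO^N)$.

Conversely, take a datum with $H^1(\cH)=0$. The elements $\varpi$ and $\epsilon$ extend along deformations of $Q$ and $K$, so we may assume that $Q$ and $K$ are balanced. By Lemma \ref{balanced}(i), we may further assume that $P:=\ker\varpi$ and $R$ are balanced. Their degrees are $-n$ and $n$, so $\Ext^1(P,R)=0$.

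The bundle $E:=Q\times_MR$ has rank $N$ and degree $0$. It contains $P$ and $K$ as subbundles with quotients $R$ and $Q$, and $E/(P+K)\cong M$. Choose a family $E_t$ over a smooth curve with $E_0=E$ and $E_t\cong\cO^N$ for $t\neq0$. Let $\widetilde\cP$ and $\widetilde\cK$ be the relative spaces of subbundles of $E_t$ with the ranks and degrees of $P$ and $K$. They are smooth over the curve at $P$ and $K$, because $\Ext^1(P,R)=\Ext^1(K,Q)=0$.

In their fibre product, consider the locus where the quotient by the two subbundles is isomorphic to $M$. Since $\Hom(K,Q)\to\Ext^1(M,M)$ is onto, Lemma \ref{smith} shows that this locus is smooth over $\widetilde\cP$ at $(P,K)$. Its image therefore contains a neighbourhood of $P$ in $\widetilde\cP$. For small $t\neq0$, this neighbourhood meets the fibre $\cP$ in a nonempty open set. Hence $\Sigma_M\to\cP$ is dominant.
\end{proof}

\section{Stability Conditions}

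In this section, we prove that the interpolation property is equivalent to a semistability condition. One direction separates the eigenvalues of $T$, and the other makes them collide again.

\subsection{Parabolic Bundles}
Suppose that $\delta\geq0$ and that all $d_i\leq\min(m,p)$. Write $\boldsymbol d=(d_1,\dots,d_{s+\delta})$. From now on, sums over $i$ run over this extended list, so that
\begin{equation}\label{total}
\sum d_i^2=mp+qN .
\end{equation}

\begin{defn}
A \emph{parabolic bundle of type $\boldsymbol d$} is a bundle $K$ of rank $p$ and degree $-q$, together with subspaces $U_i\subseteq K|_{x_i}$ of dimension $d_i$ at distinct points $x_i$. It is \emph{semistable} if every subbundle $S\subseteq K$ satisfies
\begin{equation}\label{ss}
\deg S+\sum\frac{d_i}{m}\dim(S|_{x_i}\cap U_i)\leq\Big(1+\frac qm\Big)\rk S .
\end{equation}
\end{defn}

By \eqref{total}, equality holds for $S=K$. So this is the usual semistability for the weight $d_i/m$ on $U_i$ and the weight $0$ on $K|_{x_i}/U_i$. It is an open condition, so if it holds for one parabolic bundle of type $\boldsymbol d$, then it holds for the general one.

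\begin{lem}\label{MS}
A semistable parabolic bundle of type $\boldsymbol d$ exists if and only if \eqref{unitary} has a solution.
\end{lem}

\begin{proof}
By the Mehta--Seshadri theorem (\cite{MS}; see \cite{Si,AW} for genus zero), a semistable parabolic bundle on $\PP^1$ of parabolic degree zero with weights $\alpha_{ij}\in[0,1)$ exists if and only if there are unitary matrices with eigenvalues $\exp(2\pi\sqrt{-1}\alpha_{ij})$ whose product is $I$. If $d_i=m$, the upward Hecke modification along $U_i$ replaces the weight $1$ by $0$ and changes no parabolic degree. Now tensor with a parabolic line bundle of parabolic degree $-1-q/m$ with one new marked point. The local monodromies are the factors on the left of \eqref{unitary} and the scalar $\exp(-2\pi\sqrt{-1}q/m)$.
\end{proof}

We use the main theorem of \cite{Be2} for the Grassmannian ${\rm Gr}(p,N)$, curves of degree $q$, and the square partitions with $d_i$ parts equal to $d_i$. For these partitions, the quantum Horn inequalities are the inequalities \eqref{ss} for the general parabolic bundle.

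\begin{thm}[Belkale \cite{Be2}]\label{belkale}
Suppose that the general parabolic bundle of type $\boldsymbol d$ is semistable. Then, for general points $x_i$ and general $m$-planes $P_i\subset\C^N$, there is $K\in\cK_q$ with $\dim(K|_{x_i}\cap P_i)\geq d_i$ for all $i$.
\end{thm}

\subsection{Equivalence of Interpolation and Semistability}
Let $M$ be a torsion sheaf supported in $\C$, and let $x_i(0)$ be the point to which its Weyr number $d_i$ belongs. Choose distinct constants $c_i$ and put
\[
x_i(t):=x_i(0)+c_it,\qquad f_j:=\prod_{i:\,d_i\geq j}(z-x_i(t)),\qquad M_t:=\bigoplus_j\C[z]/(f_j).
\]
Then $M_0\cong M$. For small $t\neq0$ the points $x_i(t)$ are distinct, and $M_t\cong\bigoplus_i\C_{x_i(t)}^{\,d_i}$. Both $M_t$ and
\[
\Ext^1(M_t,M_t)\cong\bigoplus_{j,j'}\C[z]/(f_{\max(j,j')})
\]
form flat families.

\begin{prop}\label{separate}
If the torsion sheaf $M$ of $T$ has the interpolation property, then $\delta\geq0$ and there is a semistable parabolic bundle of type $\boldsymbol d$.
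\end{prop}

\begin{proof}
The spaces $\Hom(Q,M_t)$ and $\Ext^1(M_t,K)$ form vector bundles over the $t$-line, so a datum for $M$ extends to $M_t$. By flatness, $H^1(\cH)=0$ persists for small $t\neq0$. For such a $t$, put $x_i=x_i(t)$ and
\[
U_i:=\ker(K|_{x_i}\to R|_{x_i}),\qquad W_i:=\ker(Q|_{x_i}\to M_t|_{x_i}).
\]
Then $\dim U_i={\rm codim}\,W_i=d_i$, and $\cH$ is the sheaf of maps $\varphi:K\to Q$ with $\varphi(U_i)\subseteq W_i$ for $i\leq s$. Hence $\delta=\chi(\cH)=h^0(\cH)\geq0$.

If $\cH$ has a nonzero section $\varphi$, choose at a new point a line $U$ and a hyperplane $W$ with $\varphi(U)\not\subseteq W$. Imposing this further condition lowers both $h^0$ and $\chi$ by one. After $\delta$ steps we have a parabolic bundle of type $\boldsymbol d$, and still $H^1(\cH)=0$.

For a subbundle $S\subseteq K$, let $\cH_S$ be the sheaf of maps $S\to Q$ sending each $S|_{x_i}\cap U_i$ into $W_i$. The restriction $\cH\to\cH_S$ has torsion cokernel, so $H^1(\cH_S)=0$. Therefore
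\[
0\leq\chi(\cH_S)=(m+q)\rk S-m\deg S-\sum d_i\dim(S|_{x_i}\cap U_i),
\]
which is \eqref{ss}.
\end{proof}

\begin{prop}\label{collide}
Suppose that $\delta\geq0$, that all $d_i\leq\min(m,p)$, and that there is a semistable parabolic bundle of type $\boldsymbol d$. Then the torsion sheaf $M$ of $T$ has the interpolation property.
\end{prop}

\begin{proof}
Add to $M$ summands of length one at $\delta$ new points. It suffices to treat this larger sheaf, which we again call $M$; its Weyr numbers are $\boldsymbol d$. The conclusion of Theorem \ref{belkale} is symmetric in $m$ and $p$, as one sees by taking annihilators, and so is the interpolation property. We may therefore assume that $p\leq m$.

Fix $k$ greater than the length of $M$. At each point of the support of $M$, choose a germ of a rank $m$ subbundle $P\subset\cO^N$, given by an $N\times m$ matrix. We take the $k$-jets of these matrices to be general.

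\emph{Step 1: a bound.} For $K\in\cK_{q'}$ with $0\leq q'\leq q$, let $e_{x,j}$ be the Weyr numbers of $\cO^N/(P+K)$ modulo $(z-x)^k$, where $x$ runs over the support of $M$. For fixed $K$, the jets of the square matrices $P\to\cO^N/K$ depend linearly and surjectively on the chosen jets. By Lemma \ref{smith}, the jets giving prescribed numbers $e_{x,j}$ have codimension $\sum e_{x,j}^2$. There are finitely many possibilities for $q'$ and for these numbers, and our jets are general. Hence
\begin{equation}\label{upper}
\sum_{x,j}e_{x,j}^2\leq\dim\cK_{q'}=mp+q'N\qquad\text{for every }K\in\cK_{q'} .
\end{equation}

\emph{Step 2: the limit.} Let $\overline\cK_q$ be the projective Quot scheme of all subsheaves of $\cO^N$ of rank $p$ and degree $-q$. The condition that $P_i\oplus K|_{x_i}\to\C^N$ has corank at least $d_i$ is closed. By Theorem \ref{belkale} and properness, these conditions have a solution in $\overline\cK_q$ for \emph{every} choice of the $x_i$ and the $P_i$. Apply this to $x_i(t)$ and $P|_{x_i(t)}$ for small $t\neq0$. We obtain $K_t\in\overline\cK_q$ and a surjection $\cO^N\to M_t$ which kills $P$ and $K_t$.

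Along a suitable sequence $t\to0$, these converge in their Quot schemes to a subsheaf $K_0$ and a surjection $\cO^N\to M'$ which kills $P$ and $K_0$. The sheaves $M'$ and $M$ have the same length at each point $x$. Let $d'_{x,1}\geq d'_{x,2}\geq\cdots$ and $d_{x,1}\geq d_{x,2}\geq\cdots$ be their Weyr numbers there. The product of the $j$ factors $z-x_i(t)$ corresponding to $d_{x,1},\dots,d_{x,j}$ has a cokernel of dimension $d_{x,1}+\dots+d_{x,j}$ on $M_t$, and it tends to $(z-x)^j$. By semicontinuity,
\[
d'_{x,1}+\dots+d'_{x,j}\geq d_{x,1}+\dots+d_{x,j}\qquad\text{for all }j.
\]
Since the square is strictly convex, $\sum(d'_{x,j})^2\geq\sum d_i^2$, with equality only if $M'\cong M$.

\emph{Step 3: the limit is not degenerate.} Let $K\in\cK_{q-c}$ be the saturation of $K_0$, where $c$ is the length of $K/K_0$. The image of $K$ in $M'$ has length at most $c$, and the quotient of $M'$ by it is a quotient of $\cO^N/(P+K)$. Weyr numbers do not increase on passing to a quotient. Moreover $d'_{x,j}\leq p$, because $M'$ is a quotient of $\cO^N/P$. Lowering such a number by one lowers its square by at most $2p-1$. Combining this with \eqref{upper} and \eqref{total}, we get
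\[
mp+(q-c)N\ \geq\ \sum e_{x,j}^2\ \geq\ \sum(d'_{x,j})^2-(2p-1)c\ \geq\ mp+qN-(2p-1)c .
\]
Since $N\geq2p$, we have $c=0$, and equality holds throughout. Thus $K\in\cK_q$ and $e_{x,j}=d'_{x,j}=d_{x,j}$ for all $j\leq k$. In other words, $\cO^N/(P+K)$ has the same stalks as $M$ at the points of the support of $M$.

\emph{Step 4: transversality.} We have shown that the variety of pairs (jets, $K$) with these stalks dominates the space of jets. Choose a point where the differential of the projection is onto. The germs $P$ define $\varpi$ and $\epsilon$ for $K$ and $Q=\cO^N/K$, since both are local data. Variations of the jets map onto the normal space $\Ext^1(M,M)$, and each of them is cancelled there by a variation of $K$. Hence $\Hom(K,Q)\to\Ext^1(M,M)$ is onto. As $\Ext^1(K,Q)=0$, we conclude that $H^1(\cH)=0$.
\end{proof}

Propositions \ref{interp}, \ref{separate} and \ref{collide}, together with Lemma \ref{MS}, give the main result.

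\begin{thm}\label{main}
For a complex matrix $T$ of size $n+q$, the following are equivalent:
\begin{enumerate}
\item $T$ is generically assignable;
\item $\delta\geq0$, all $d_i\leq\min(m,p)$, and there is a semistable parabolic bundle of type $\boldsymbol d$;
\item $\delta\geq0$, all $d_i\leq\min(m,p)$, and \eqref{unitary} has a solution.
\end{enumerate}
\end{thm}

\subsection{Small Multiplicities}

\begin{cor}\label{small}
If $2d_i\leq\min(m,p)$ for all $i\leq s$, then $T$ is generically assignable if and only if $\delta\geq0$.
\end{cor}

\begin{proof}
Let $\delta\geq0$; the hypothesis then holds for the extended list as well. Take $K$ balanced and the $U_i$ very general. Let $S\subset K$ be a subbundle of rank $r$ with $0<r<p$, put $t:=p-r$, and let $\rho_i$ be the rank of $U_i\to(K/S)|_{x_i}$. Since $\Ext^1(S,K/S)=0$, the subbundles with the rank and degree of $S$ form a variety of dimension
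\[
\chi:=rt-rq-p\deg S .
\]
For each of them, prescribing $\rho_i$ is a condition of codimension $(d_i-\rho_i)(t-\rho_i)$ on $U_i$. Therefore $\chi\geq\sum(d_i-\rho_i)(t-\rho_i)$.

Put $w:=m+qN/p$, so that $\sum d_i^2=pw$. Substituting for $\deg S$ and using $\dim(S|_{x_i}\cap U_i)=d_i-\rho_i$, the inequality \eqref{ss} becomes
\begin{equation}\label{goal}
\sum d_i\rho_i+\frac mp\,\chi\ \geq\ tw+\frac{rt}{p}\,m .
\end{equation}
With $\tau=t/p$ and $u_i=\rho_i/d_i\in[0,1]$, we have the identity
\[
\rho_i+\frac2p(d_i-\rho_i)(t-\rho_i)-d_i\tau(2-\tau)
=d_i\Big((\tau-u_i)^2+u_i(1-u_i)\Big(1-\frac{2d_i}{p}\Big)\Big),
\]
whose right side is nonnegative. Multiply by $d_i$, use $2d_i\leq m$, and sum over $i$. The left side of \eqref{goal} is then at least $pw\tau(2-\tau)=tw+rtw/p$. Since $w\geq m$, the inequality \eqref{goal} follows, and Theorem \ref{main} applies.
\end{proof}

\begin{exmp}\label{example}
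Let $m=p=3$, $n=4$, $q=0$ and $T={\rm diag}(a,a,b,b)$ with $a\neq b$. Then $\delta=1$, but the line $S\subseteq U_1\cap U_2$ in $K=\cO^3$ violates \eqref{ss}. The failure can also be seen directly. If $uB=0$ and $Cv=0$, then $(A_{\rm cl}-a)(A_{\rm cl}-b)=0$ implies $u(A-a)(A-b)v=0$, which is false for a generic plant.

A less visible case is $m=4$, $p=7$, $n=9$, $q=0$, with Weyr numbers $3,3,3$. Again $\delta=1$. A linear relation among $U_1,U_2,U_3\subset\C^7$ gives a plane meeting all three, and $\frac94>2$ violates \eqref{ss}.
\end{exmp}

\section{Real Compensators}

We now turn to real plants. Dominance no longer guarantees a real solution, so we construct one.

\subsection{Main Result}

\begin{thm}\label{real}
Let $1\leq\ell\leq\min(m,p-1)$ and assume \eqref{realbound}. For every real plant outside a proper algebraic subset, and every real matrix $T$ of size $n+q$ with at most $\ell$ nonconstant invariant factors, there is a real compensator of order $q$ with $A_{\rm cl}$ similar to $T$.
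\end{thm}

The proof has two steps.
\begin{enumerate}
\item We find, by linear algebra, a real $K_0\in\cK_q$ which meets $P$ in a subbundle of rank $\ell$.
\item Near $K_0$, the closed loop is described by an $\ell\times\ell$ matrix whose linear term can be prescribed. The implicit function theorem then gives the compensator.
\end{enumerate}

\subsection{Dependent Compensators}

\begin{lem}\label{dependent}
There is a ${\rm GL}_N(\C)$-invariant dense open subset of $\cP$ such that each of its real points $P$ admits a real $K_0\in\cK_q$, with quotient $Q$, having the following properties:
\begin{enumerate}[(i)]
\item the kernel $S$ and the cokernel $S'$ of $P\to Q$ are balanced bundles of rank $\ell$;
\item the natural map $\Hom(K_0,Q)\to\Hom(S,S')$ is onto.
\end{enumerate}
\end{lem}

\begin{proof}
A general $P$ is the image of a general map $\iota:\bigoplus_{i=1}^m\cO(-a_i)\to\cO^N$ from a balanced bundle, where $0\leq a_1\leq\dots\leq a_m$. Let $S$ be the sum of the first $\ell$ summands, let $P'$ be the sum of the others, and put $a:=-\deg S$. Then $a\leq a_0$. Otherwise $a_\ell\geq\lfloor a_0/\ell\rfloor+1$, and summing the $a_i$ contradicts \eqref{realbound}.

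By Lemma \ref{balanced}(ii), the bundle $E:=\cO^N/S$ is balanced. Write $E=\bigoplus_{i=1}^{N-\ell}\cO(e_i)$ with $e_1\leq e_2\leq\cdots$. In the same way, $a\leq a_0$ implies $e_1+\dots+e_m\leq q$. Hence $b:=q-e_1-\dots-e_{m-1}$ either equals $e_m$ or is at least $e_{m+1}$. In both cases $\cO(b)$ is a quotient of $\cO(e_m)\oplus\cO(e_{m+1})$. So $E$ has a quotient bundle of rank $m$ and degree $q$; call its kernel $K'$.

At every point $x$, the evaluation $\Hom(P',\cO^N)\to\Hom(P'|_x,(E/K')|_x)$ is onto. The maps which are not injective have codimension at least $\ell+1\geq2$ in the target. Thus $P'\oplus K'$ embeds in $E$ as a subbundle. By Lemma \ref{balanced}(ii), a general map $P'\oplus K'\to E$ has a balanced cokernel $S'$. Moreover $\Hom(P',\cO^N)\to\Hom(P',E)$ is onto, because $\Ext^1(P',S)=0$.

Consequently, for $\iota$ in a dense open set, a nonempty open set of maps $K'\to E$ gives such a subbundle and such a cokernel. The set of $\iota$ can be taken to be ${\rm GL}_N(\C)$-invariant, and we use its image in $\cP$. For a real $P$ in this image, first $\iota$ and then $K'\to E$ are chosen from nonempty Zariski open subsets of vector spaces defined over $\mathbb R$. So both can be chosen real. Let $K_0$ be the preimage of $K'$ in $\cO^N$. Then $Q=E/K'$ and $S'=Q/P'$, and (i) holds.

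The map in (ii) is the composite $\Hom(K_0,Q)\to\Hom(S,Q)\to\Hom(S,S')$. The first arrow is onto because $\Ext^1(K',Q)$ is a quotient of $\Ext^1(E,E)=0$. The second is onto because $\Ext^1(S,P')=0$.
\end{proof}

\subsection{Perturbation}

\begin{proof}[Proof of Theorem \ref{real}]
By invariance, the open set of Lemma \ref{dependent} contains the graphs of all plants outside a proper algebraic subset. Fix a real such $P$, with its $K_0$, $S$ and $S'$, and let $M$ be the torsion sheaf of $T$.

We have $\deg S'-\deg S=n+q$. By Lemma \ref{balanced}(i), a general real extension of $M$ by $S$ is balanced, and hence isomorphic to $S'$ over $\mathbb R$. This gives a real map $\psi_0:S\to S'$ with cokernel $M$. The normal component map
\begin{equation}\label{last}
\Hom(S,S')\to\Hom(S,M)\to\Ext^1(M,M)
\end{equation}
is onto, since $\Ext^1(S,S)=\Ext^1(S',M)=0$.

Choose a holomorphic chart $v\mapsto K(v)$ of $\cK_q$ centred at $K_0$, modelled on $\Hom(K_0,Q)$ and compatible with complex conjugation. Near each point of the support of $M$, choose frames in which $P\to\cO^N/K(v)$ equals ${\rm diag}(I_{m-\ell},0)$ at $v=0$. For small $v$, the Schur complement $Z(v)$ of the upper left block is an $\ell\times\ell$ matrix of functions of $z$, with cokernel $\cO^N/(P+K(v))$. We have $Z(0)=0$, and the derivative of $Z$ at $0$ is, up to sign, the map of Lemma \ref{dependent}(ii). Therefore
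\[
Z_\varepsilon(v):=\varepsilon^{-1}Z(\varepsilon v)
\]
extends holomorphically to $\varepsilon=0$, and $Z_0(v_0)=\psi_0$ for some real $v_0$.

Let $\Omega$ be the set of $(\varepsilon,v)$ near $(0,v_0)$ for which the cokernel of $Z_\varepsilon(v)$ has the same stalk as $M$ at each point of the support of $M$. By Lemma \ref{smith}, Lemma \ref{dependent}(ii) and \eqref{last}, the set $\Omega$ is a complex submanifold on which $\varepsilon$ is a submersion. The condition defining it does not depend on the frames, so $\Omega$ is stable under complex conjugation. It contains the real point $(0,v_0)$, and hence also real points with $\varepsilon\neq0$. For such a point, $K(\varepsilon v)$ is real and $(P,K(\varepsilon v))\in\Sigma_M$. By \S\ref{dictionary}, it is the required compensator.
\end{proof}

\end{document}
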